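\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Td}{{\mathbb T^d}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bH}{\mathbf H}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
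\newcommand{\Ls}{\dot{\mathbf L}^2_\sigma}
\newcommand{\Hs}[1]{\dot{\mathbf H}^{#1}_\sigma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\pt}{\partial_t}
\newcommand{\Tst}{T_{\mathrm{strong}}}
\newcommand{\Er}{E_{\mathrm{rel}}}
\newcommand{\Eb}{E_{\mathrm{bulk}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\allowdisplaybreaks

\begin{document}

\title[A Galerkin construction for Navier-Stokes/Mean Curvature Flow]
{A Galerkin construction of global weak varifold solutions
to the Navier-Stokes/Mean Curvature Flow system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier-Stokes/Mean Curvature Flow system models two viscous
incompressible fluids whose common interface carries surface tension and slips
through the fluid with a speed equal to its mean curvature. Poiatti recently
proved, by a two-parameter minimizing movements scheme, that in dimensions two
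and three it has global varifold solutions satisfying a sharp dissipation
inequality of De Giorgi type. We give a short and elementary proof of this
theorem, valid in every dimension $d\ge2$. The initial set is carried by the
flow of a trigonometric polynomial, the sum of Galerkin approximations of the
fluid velocity and of the mean curvature vector. The approximate problem is an
ordinary differential equation with an exact energy identity, and a single weak
limit gives the solution. We also shorten the proof of the accompanying
weak-strong uniqueness principle.
\end{abstract}

\maketitle

\section{Introduction}

In a dry foam the liquid is confined to thin films between gas bubbles. Gas
leaks across a film at a rate governed by the pressure difference, hence by the
curvature of the film, and the foam slowly coarsens. For two chambers and films
of zero thickness one is led to the Navier-Stokes/Mean Curvature Flow system;
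see \cite{P} for an account of the modeling. The same equations describe the
sharp interface limit of the Navier-Stokes/Allen-Cahn system with constant
mobility \cite{HenselLiu,LiuTone}.

Let one fluid occupy a subset $\cA(t)$ of the flat torus $\Td$, with indicator
function $\chi(t)$, boundary $\cI(t)$ and inner unit normal $\bn_\cI$. Denote by
$V_\cI$ and $H_\cI$ the normal speed and the mean curvature with respect to
$\bn_\cI$. As in \cite{P}, we normalize surface tension and permeability to one.
The interface, the velocity $\bv$ and the pressure $\pi$ then satisfy
\begin{align}
V_\cI&=\bv\cdot\bn_\cI+H_\cI&&\text{on }\cI(t),\label{sys1}\\
\pt\bv+\Div(\bv\otimes\bv)-\Div(\nu(\chi)D\bv)+\nabla\pi
&=H_\cI\bn_\cI|\nabla\chi|,\qquad \Div\bv=0&&\text{in }\Td.\label{sys2}
\end{align}
Here $D\bv$ is the symmetric part of $\nabla\bv$, and
$\nu(\chi)=\nu_1\chi+\nu_2(1-\chi)$ with constants $\nu_1,\nu_2>0$.

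Strong solutions are known to exist for short times
\cite{AbelsMoser,HenselLiu}. Global solutions must allow for singularities, and
are formulated with varifolds. Liu, Sato and Tonegawa \cite{LST} constructed
them for power-law fluids with exponent larger than $(d+2)/2$. The Newtonian
problem in dimensions $d=2,3$ was solved by Poiatti \cite{P}, in a class modeled
on the De Giorgi solutions to Mean Curvature Flow of Hensel and Laux \cite{HL}.
For $d=2$ and equal viscosities, Liu and Tonegawa \cite{LiuTone} have since
obtained integral Brakke solutions from the Allen-Cahn approximation, by
arguments specific to two dimensions. We know of no proof other than that of
\cite{P} which covers $d=3$.

The solution concept comes from the energy balance. If
$V=V_\cI-\bv\cdot\bn_\cI$ is the speed of the interface relative to the fluid,
smooth solutions satisfy
\begin{equation}\label{formal}
\ddt\Big(\frac12\int_\Td|\bv|^2\dd x+|\nabla\chi|(\Td)\Big)
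+\int_\Td\nu(\chi)|D\bv|^2\dd x
+\frac12\int_\Td\big(V^2+H_\cI^2\big)\dd|\nabla\chi|=0.
\end{equation}
A weak solution must satisfy the momentum equation, a transport equation
defining $V$, and the inequality ``$\le$'' in \eqref{formal}, which takes the
place of the law $V=H_\cI$. Our purpose is to give a simple proof of the main
theorem of \cite{P}, stated precisely in Theorem \ref{thm1} below.

\begin{theorem*}[Existence of varifold solutions]
Let $d\ge2$. For every initial set of finite perimeter in $\Td$ and every
divergence-free initial velocity in $L^2$ with zero mean, system
\eqref{sys1}--\eqref{sys2} has a De Giorgi varifold solution on $(0,\infty)$.
\end{theorem*}

The proof in \cite{P} extends the minimizing movements scheme of Laux and
Poiatti \cite{LP}. It uses a regularized metric depending on the interface, De
Giorgi's variational interpolation, a discrete material derivative along an
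auxiliary smoothed velocity, and a hyperviscous fluid equation. There are two
successive limits. The first produces two varifolds, whose first variations are
identified through R\"oger's theory of generalized mean curvature.

None of these tools is needed here. We move the set by an \emph{ambient} vector
field $\bv_N+\bh_N$, where $\bv_N$ is the usual Galerkin velocity and $\bh_N$ is
the trigonometric polynomial of degree at most $N$ such that
\[
\int_\Td\bh_N\cdot B\dd|\nabla\chi_N|+\frac1N\int_\Td\bh_N\cdot B\dd x
=-\big(\text{first variation of the perimeter along }B\big)
\]
for all trigonometric polynomials $B$ of degree at most $N$. This is an ordinary
differential equation for $\bv_N$ and the flow map. Choosing $B=\bh_N$ shows
that it dissipates $\int|\bh_N|^2\dd|\nabla\chi_N|$. The field $\bh_N$ need not
be normal to the interface, but the relative normal speed $V_N$ is one of its
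components, so that
\begin{equation}\label{key}
|\bh_N|^2\ge\tfrac12V_N^2+\tfrac12|\bh_N|^2 .
\end{equation}
Since $\bh_N$ converges weakly to the mean curvature of the limit varifold, both
interface terms of \eqref{formal} follow, with the sharp constants, from lower
semicontinuity.

The scheme combines several earlier ideas. Moving a varifold along a smoothed
mean curvature vector goes back to Brakke \cite{Brakke}; see also Kim and
Tonegawa \cite{KT} and, closest to our setting, the time-continuous approximate
flows of Buet, Leonardi, Masnou and Sagueni \cite{BLMS}. Those works smooth by
convolution. Defining the curvature vector by a Galerkin equation is the
principle of Dziuk's finite element method \cite{Dziuk}, where the trial fields
live on the discrete surface. Transporting the phase by a regularized velocity
and passing to a varifold limit is the method of Plotnikov \cite{Plotnikov} and
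Abels \cite{Abels} for two-phase flow without permeability. Our contribution is
to observe that an ambient Galerkin curvature gives a globally solvable problem
whose limit, by \eqref{key}, satisfies De Giorgi's inequality.

For completeness we also reprove the second result of \cite{P}; see Theorem
\ref{thm2}.

\begin{theorem*}[Weak-strong uniqueness]
Let $\nu_1=\nu_2=1$. As long as a strong solution exists, its distance from any
De Giorgi varifold solution, measured by a relative entropy and a bulk error, is
bounded by a constant times the initial distance.
\end{theorem*}

Here the method is not new: as in \cite{P}, it is the relative entropy argument
of \cite{FH,HL,HenselLiu}. We shorten the computation by using an extended
interface velocity which transports the signed distance exactly, as in
\cite{HenselLiu}, and also differs from the fluid velocity by a normal field, as
in \cite{AFM,P}.

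\subsection*{Structure of the paper}
Section \ref{prelim} fixes the notation, and Section \ref{mres} contains the
definitions and statements. The existence theorem is proved in Section
\ref{proof1}. Section \ref{proof2}, which is independent of it, treats
weak-strong uniqueness. No result of \cite{P} or \cite{LP} is used.

\section{Preliminaries}\label{prelim}

Let $d\ge2$. Integrals without a domain extend over the whole space on which the
measure is defined. We write $(\nabla B)_{ij}=\partial_jB_i$, and
$\cof F=(\det F)F^{-T}$ for an invertible matrix $F$.

The space $\Ls$ consists of the divergence-free fields in $L^2(\Td;\R^d)$ with
zero mean, and $\Hs k=\Ls\cap H^k(\Td;\R^d)$. By the inequalities of Korn and
Poincar\'e, $\|\bv\|_{H^1}\le C\|D\bv\|_{L^2}$ on $\Hs1$. We set
$m=\lfloor d/2\rfloor+2$, so that $H^m(\Td)\hookrightarrow C^1(\Td)$. Note that
$m=3$ for $d=2,3$. We use the Aubin-Lions theorem \cite{Simon} in the following
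form: bounded subsets of $L^2(0,T;\Hs1)\cap H^1(0,T;(\Hs m)')$ are relatively
compact in $L^2(0,T;\Ls)$.

\subsection{Measures and varifolds}
Put $K=\Td\times\mathbb S^{d-1}$, with points $(x,p)$. An (oriented) varifold is
a nonnegative element $\mu$ of the space $\mathcal M(K)$ of finite Radon
measures. Its mass measure $|\mu|$ is its marginal on $\Td$, and its first
variation is
\[
\delta\mu(B)=\int(I-p\otimes p):\nabla B(x)\dd\mu(x,p),
\qquad B\in C^1(\Td;\R^d).
\]
If $\chi\in BV(\Td;\{0,1\})$ has polar decomposition
$\nabla\chi=\bn|\nabla\chi|$, we denote by $\mu[\chi]$ the varifold given by
$\int\phi\dd\mu[\chi]=\int\phi(x,\bn(x))\dd|\nabla\chi|$.

The symbol $L^\infty_{w*}$ stands for essentially bounded, weakly* measurable
maps. The space $L^\infty_{w*}(0,\infty;\mathcal M(K))$ is the dual of the
separable space $L^1(0,\infty;C(K))$, so its bounded sequences have weakly*
convergent subsequences. Nonnegativity is preserved in the limit.

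\section{Main results}\label{mres}

\subsection{Varifold weak solutions}
For $d=2,3$ the next two definitions are those of \cite[Section 3.1]{P}.

\begin{definition}[Admissible couples]\label{admissible}
Let $T^*\in(0,\infty)$. Let
\[
\chi\in L^\infty_{w*}(0,T^*;BV(\Td;\{0,1\}))\cap C([0,T^*];L^q(\Td))
\quad\text{for all }q\in[1,\infty),
\]
and let $(\mu_t)_{t\in(0,T^*)}$ be a weakly* measurable family of varifolds. The
couple $(\chi,\mu)$ is \emph{admissible} if $t\mapsto|\mu_t|(\Td)$ is measurable
and, for a.e.\ $t$,
\begin{equation}\label{compat}
\int p\cdot\eta\dd\mu_t=\int\eta\cdot\mathrm d\nabla\chi(t)
\qquad\forall\eta\in C^1(\Td;\R^d).
\end{equation}
\end{definition}

\begin{definition}[Varifold solutions]\label{weaksol}
Let $\chi_0\in BV(\Td;\{0,1\})$ and $\bv_0\in\Ls$. A triple $(\mu,\chi,\bv)$ is
a \emph{varifold solution} with these data and time horizon $T^*$ if the
following hold.
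\begin{enumerate}
\item The couple $(\chi,\mu)$ is admissible.
\item $\bv\in H^1(0,T^*;(\Hs m)')\cap L^\infty(0,T^*;\Ls)\cap L^2(0,T^*;\Hs1)$
and $\bv(0)=\bv_0$.
\item There is $V\in L^2(\Td\times(0,T^*);\mathrm d|\mu_t|\dd t)$ such that, for
a.e.\ $T\in(0,T^*)$ and all $\zeta\in C^\infty(\Td\times[0,T^*])$,
\begin{equation}\label{transport}
\int\chi(T)\zeta(T)\dd x-\int\chi_0\zeta(0)\dd x
=\int_0^T\!\!\int\chi(\pt\zeta+\bv\cdot\nabla\zeta)\dd x\dd t
-\int_0^T\!\!\int V\zeta\dd|\mu_t|\dd t.
\end{equation}
\item For a.e.\ $t\in(0,T^*)$ and all $\bzeta\in\Hs m$,
\begin{equation}\label{NS}
\langle\pt\bv,\bzeta\rangle-\int\bv\otimes\bv:\nabla\bzeta\dd x
+\int\nu(\chi)D\bv:D\bzeta\dd x=-\delta\mu_t(\bzeta).
\end{equation}
\item Set $\mu_0=\mu[\chi_0]$ and
$\cE(t)=\frac12\|\bv(t)\|_{L^2}^2+|\mu_t|(\Td)$. For a.e.\ $T\in(0,T^*)$, and
for $s=0$ as well as a.e.\ $s\in(0,T)$,
\begin{equation}\label{DeGiorgi}
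\cE(T)+\int_s^T\!\!\int\nu(\chi)|D\bv|^2\dd x\dd t
+\frac12\int_s^T\!\!\int V^2\dd|\mu_t|\dd t+\cS(s,T)\le\cE(s),
\end{equation}
where the slope term is
\begin{equation}\label{slope}
\cS(s,T)=\sup_{B\in C^1_c((s,T);C^1(\Td;\R^d))}
\int_s^T\Big(\delta\mu_t(B)-\frac12\int|B|^2\dd|\mu_t|\Big)\dd t.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[Existence of varifold solutions]\label{thm1}
Let $d\ge2$, $\nu_1,\nu_2>0$, $\chi_0\in BV(\Td;\{0,1\})$ and $\bv_0\in\Ls$.
There is a triple $(\mu,\chi,\bv)$, defined on $(0,\infty)$, which is a varifold
solution with data $(\chi_0,\bv_0)$ for every time horizon $T^*>0$.
\end{theorem}

\begin{remark}
For $d=2,3$ this is the existence theorem of \cite{P}, with the same hypotheses
and conclusion. The proof also provides a square integrable generalized mean
curvature; see \eqref{curv}. Rectifiability, integrality and Brakke's inequality
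are not part of Definition \ref{weaksol}, and we do not address them.
\end{remark}

\subsection{Weak-strong uniqueness principle}
In this subsection $\nu_1=\nu_2=1$. Every strong solution in the sense of
\cite{P} has the following properties, which are all that we use.

\begin{definition}[Strong solutions]\label{strong}
A pair $(\bar\chi,\bu)$ is a \emph{strong solution} on $[0,\Tst]$ if:
\begin{enumerate}
\item $\bu\in H^1(0,\Tst;\Ls)\cap L^\infty(0,\Tst;C^1(\Td;\R^d))$;
\item $\bar\chi(t)$ is the indicator of $\cA(t)=\Psi(\cA(0),t)$, where $\cA(0)$
is an open set of class $C^3$, the maps $\Psi(\cdot,t)$ are diffeomorphisms of
$\Td$, and $\Psi\in C^1([0,\Tst];C^1)\cap C([0,\Tst];C^3)$;
\item the triple $(\mu[\bar\chi],\bar\chi,\bu)$ satisfies \eqref{NS}, and
$V_\cI=\bu\cdot\bn_\cI+H_\cI$ on $\cI(t)=\partial\cA(t)$.
\end{enumerate}
\end{definition}

Let $r(\cdot,t)$ be the signed distance to $\cI(t)$, positive in $\cA(t)$. Fix
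$\ell>0$ so small that normal coordinates are defined on $\{|r|<3\ell\}$ for all
$t$. Choose a smooth even function $\bar\eta\colon\R\to[0,1]$ supported in
$[-1,1]$, and a smooth odd function $\bar\vartheta$ equal to $-1$ on
$[1,\infty)$. We require that, for $\tau\in[0,1]$, the quantity
$1-\bar\eta(\tau)$ be comparable to $\tau^2$ and $-\bar\vartheta(\tau)$ be
comparable to $\tau$. Following \cite{HenselLiu,P}, set
$\xi=\bar\eta(r/\ell)\nabla r$ and $\vartheta=\bar\vartheta(r/\ell)$, and define
\[
\Er(t)=\frac12\int|\bv-\bu|^2\dd x+\int(1-p\cdot\xi)\dd\mu_t,
\qquad
\Eb(t)=\int|\chi-\bar\chi||\vartheta|\dd x.
\]
At $t=0$ these are evaluated on $(\mu[\chi_0],\chi_0,\bv_0)$.

\begin{theorem}[Weak-strong uniqueness]\label{thm2}
Let $(\bar\chi,\bu)$ be a strong solution and $(\mu,\chi,\bv)$ any varifold
solution on $[0,\Tst]$. There is $C>0$, independent of the varifold solution,
such that
\begin{equation}\label{stability}
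\Er(T)+\Eb(T)\le C\big(\Er(0)+\Eb(0)\big)
\qquad\text{for a.e. }T\in(0,\Tst).
\end{equation}
If the initial data agree, then $\bv(t)=\bu(t)$, $\chi(t)=\bar\chi(t)$ and
$\mu_t=\mu[\bar\chi(t)]$ for a.e.\ $t$.
\end{theorem}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

Put $\cE_0=\frac12\|\bv_0\|_{L^2}^2+|\nabla\chi_0|(\Td)$, and fix a Borel unit
vector field $\bn_0$ with $\nabla\chi_0=\bn_0|\nabla\chi_0|$.

\subsection{Some preliminary lemmas}
The set
\[
\cD=\{X=\mathrm{Id}+f:\ f\in C^2(\Td;\R^d),\ \det\nabla X>0\}
\]
is open in the affine Banach space $\mathrm{Id}+C^2(\Td;\R^d)$. Each $X\in\cD$
induces a local diffeomorphism of $\Td$ homotopic to the identity. This is a
covering of degree one, hence a diffeomorphism. We define
\[
\chi_X=\chi_0\circ X^{-1},\qquad \ba_X=(\cof\nabla X)\bn_0\ne0 .
\]
The first lemma collects the classical formulas for a transported set.

\begin{lemma}\label{lem:flow}
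For $X\in\cD$ we have $\chi_X\in BV(\Td;\{0,1\})$ and
\begin{equation}\label{push}
\int\phi\dd\mu[\chi_X]
=\int\phi\Big(X,\frac{\ba_X}{|\ba_X|}\Big)|\ba_X|\dd|\nabla\chi_0|
\qquad\forall\phi\in C(K).
\end{equation}
Let $t\mapsto X(t)$ be a $C^1$ curve in $\cD$ with $\pt X=\bb\circ X$, where
$\bb$ is continuous in time with values in $C^2(\Td;\R^d)$. Then, for smooth
$\zeta$,
\begin{equation}\label{variation}
\ddt|\nabla\chi_X|(\Td)=\delta\mu[\chi_X](\bb),\qquad
\ddt\int\chi_X\zeta\dd x=\int\chi_X\big(\pt\zeta+\Div(\zeta\bb)\big)\dd x.
\end{equation}
\end{lemma}

\begin{proof}
The rows of $\cof\nabla X$ are divergence free. A change of variables therefore
gives, for $\eta\in C^1(\Td;\R^d)$,
\[
\int\chi_X\Div\eta\dd x
=\int\chi_0\Div\big((\cof\nabla X)^T\eta\circ X\big)\dd x
=-\int(\eta\circ X)\cdot\ba_X\dd|\nabla\chi_0|.
\]
Thus $\nabla\chi_X$ is the image of $\ba_X|\nabla\chi_0|$ under the
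homeomorphism $X$. Its total variation is the image of $|\ba_X||\nabla\chi_0|$
and its direction is $(\ba_X/|\ba_X|)\circ X^{-1}$. This proves \eqref{push}.

Along the curve, with $\bb$ and its derivatives evaluated at $X$, we have
$\pt\nabla X=\nabla\bb\,\nabla X$. Hence
\[
\pt\det\nabla X=(\Div\bb)\det\nabla X,\qquad
\pt\ba_X=(\Div\bb)\ba_X-(\nabla\bb)^T\ba_X .
\]
In particular $\pt|\ba_X|=|\ba_X|(I-p\otimes p):\nabla\bb$ with
$p=\ba_X/|\ba_X|$. We obtain \eqref{variation} by differentiating
$\int|\ba_X|\dd|\nabla\chi_0|$ and $\int\chi_0\,\zeta(X,t)\det\nabla X\dd x$
under the integral sign.
\end{proof}

The second lemma is a form of Hutchinson's compactness theorem for
measure-function pairs \cite{Hutchinson}. We include its short proof.

\begin{lemma}\label{lem:pairs}
Let $\mu^N\to\mu$ weakly* in $L^\infty_{w*}(0,\infty;\mathcal M(K))$, with
$\mu^N_t\ge0$. Let $g_N\colon\Td\times(0,\infty)\to\R^k$ be Borel maps with
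$\sup_N\int_0^\infty\!\int|g_N|^2\dd|\mu^N_t|\dd t<\infty$. Then there is
$g\in L^2(\mathrm d|\mu_t|\dd t;\R^k)$ such that, along a subsequence,
\[
\int_0^\infty\!\!\int g_N\cdot\varphi\dd|\mu^N_t|\dd t
\to\int_0^\infty\!\!\int g\cdot\varphi\dd|\mu_t|\dd t
\qquad\forall\varphi\in L^2(0,\infty;C(\Td;\R^k)),
\]
and, for every interval $J\subset(0,\infty)$,
\[
\int_J\!\int|g|^2\dd|\mu_t|\dd t
\le L_J:=\liminf_{N\to\infty}\int_J\!\int|g_N|^2\dd|\mu^N_t|\dd t .
\]
\end{lemma}

\begin{proof}
The masses are uniformly bounded. So the integrals of $g_N\cdot\varphi$ define a
bounded sequence of functionals on the separable space
$L^2(0,\infty;C(\Td;\R^k))$, and a subsequence converges weakly* to some
$\Lambda$. Since $|\varphi|^2\in L^1(0,\infty;C(\Td))$, the Cauchy-Schwarz
inequality passes to the limit and gives
\[
|\Lambda(\varphi)|^2\le L_J\int_J\!\int|\varphi|^2\dd|\mu_t|\dd t
\qquad\text{whenever $\varphi=0$ for $t\notin J$.}
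\]
Such $\varphi$ are dense in $L^2(\Td\times J;\mathrm d|\mu_t|\dd t)$. The Riesz
theorem with $J=(0,\infty)$ provides $g$, and the same bound for general $J$ is
the asserted inequality.
\end{proof}

\subsection{The approximating scheme}
For $N\ge1$, let $Y_N$ be the finite-dimensional space of real vector fields on
$\Td$ whose Fourier modes satisfy $|k|\le N$, and let $Z_N=Y_N\cap\Ls$. The
Fourier truncation $P_N$ maps $\Ls$ onto $Z_N$ and does not increase Sobolev
norms.

We look for $X_N(t)\in\cD$, $\bv_N(t)\in Z_N$ and $\bh_N(t)\in Y_N$, with
$X_N(0)=\mathrm{Id}$ and $\bv_N(0)=P_N\bv_0$. Writing
$\chi_N(t)=\chi_{X_N(t)}$ and $\mu^N_t=\mu[\chi_N(t)]$, we require
\begin{gather}
\pt X_N=(\bv_N+\bh_N)\circ X_N,\label{G1}\\
\int\bh_N\cdot B\dd|\mu^N_t|+\frac1N\int\bh_N\cdot B\dd x=-\delta\mu^N_t(B)
\qquad\forall B\in Y_N,\label{G2}\\
\int\big(\pt\bv_N\cdot\bzeta-\bv_N\otimes\bv_N:\nabla\bzeta
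+\nu(\chi_N)D\bv_N:D\bzeta\big)\dd x=-\delta\mu^N_t(\bzeta)
\qquad\forall\bzeta\in Z_N.\label{G3}
\end{gather}

\begin{lemma}\label{lem:ODE}
Problem \eqref{G1}--\eqref{G3} has a solution with
$(X_N,\bv_N)\in C^1([0,\infty);\cD\times Z_N)$ and
$\bh_N\in C([0,\infty);Y_N)$. For all $0\le s<T$, the energy
$\cE_N(t)=\frac12\|\bv_N(t)\|^2_{L^2}+|\mu^N_t|(\Td)$ satisfies
\begin{equation}\label{energyN}
\cE_N(T)+\int_s^T\Big(\int\nu(\chi_N)|D\bv_N|^2\dd x
+\int|\bh_N|^2\dd|\mu^N_t|+\frac1N\|\bh_N\|_{L^2}^2\Big)\dd t
=\cE_N(s)\le\cE_0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Local existence.} For smooth functions $\phi$ on $K$ and $g$ on $\Td$,
the maps
\[
X\mapsto\int\phi\dd\mu[\chi_X],\qquad
X\mapsto\int\chi_Xg\dd x=\int\chi_0\,(g\circ X)\det\nabla X\dd x,\qquad
X\mapsto g\circ X\in C^2(\Td)
\]
are locally Lipschitz on $\cD$. For the first one this follows from
\eqref{push}, because $|\ba_X|$ is bounded away from zero, locally uniformly in
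$X$.

In an $L^2$-orthonormal basis of $Y_N$, equation \eqref{G2} is a linear system
whose matrix is symmetric and at least $\frac1NI$. Its entries and right-hand
side are maps of the first kind. Hence \eqref{G2} determines $\bh_N$ as a
locally Lipschitz function of $X_N$. Likewise, \eqref{G3} expresses $\pt\bv_N$
as a polynomial in $\bv_N$ with coefficients locally Lipschitz in $X_N$. Thus
\eqref{G1} and \eqref{G3} form an autonomous differential equation on
$\cD\times Z_N$ with locally Lipschitz right-hand side. The Picard-Lindel\"of
theorem gives a solution on a maximal interval $[0,T_{\max})$.

\emph{Energy identity.} By \eqref{variation},
\[
\ddt|\mu^N_t|(\Td)=\delta\mu^N_t(\bv_N)+\delta\mu^N_t(\bh_N).
\]
Add \eqref{G3} with $\bzeta=\bv_N$ and \eqref{G2} with $B=\bh_N$. The first
variations cancel, and the convective term vanishes since $\Div\bv_N=0$. This
gives \eqref{energyN} for $T<T_{\max}$.

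\emph{Global existence.} Suppose that $T_{\max}<\infty$. All norms on $Y_N$ are
equivalent, so \eqref{energyN} shows that $\bb=\bv_N+\bh_N$ belongs to
$L^1(0,T_{\max};C^2)$. Differentiating \eqref{G1} once, then twice, in space and
applying Gronwall's lemma, we find that $\nabla X_N$ and $\nabla^2X_N$ are
bounded. Hence $\pt X_N\in L^1(0,T_{\max};C^2)$. Moreover,
\[
\det\nabla X_N\ge\exp\Big(-\int_0^{T_{\max}}\|\Div\bb\|_{L^\infty}\dd t\Big)>0,
\]
and $\pt\bv_N$ is bounded by \eqref{G3} and \eqref{energyN}. Therefore
$(X_N,\bv_N)$ has a limit in $\cD\times Z_N$ as $t\uparrow T_{\max}$. The
solution can be continued from there, a contradiction.
\end{proof}

Let $\bn_N=(\ba_{X_N}/|\ba_{X_N}|)\circ X_N^{-1}$ be the inner normal, which is
a Borel function of $(x,t)$, and set
\[
V_N=\bh_N\cdot\bn_N,\qquad\text{so that }|V_N|\le|\bh_N|.
\]
We have $\Div\bv_N=0$ and
$\int\chi_N\Div(\zeta\bh_N)\dd x=-\int V_N\zeta\dd|\mu^N_t|$. The second formula
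in \eqref{variation} thus reads
\begin{equation}\label{transportN}
\ddt\int\chi_N\zeta\dd x=\int\chi_N(\pt\zeta+\bv_N\cdot\nabla\zeta)\dd x
-\int V_N\zeta\dd|\mu^N_t| .
\end{equation}

\subsection{Uniform estimates in \texorpdfstring{$N$}{N}}
From now on constants do not depend on $N$. By \eqref{energyN}, the masses
$|\mu^N_t|(\Td)$ are at most $\cE_0$, and $\bv_N$ is bounded in
$L^\infty(0,\infty;\Ls)\cap L^2(0,\infty;\Hs1)$. Given $\bzeta\in\Hs m$, we test
\eqref{G3} with $P_N\bzeta$ and use
$\|\nabla P_N\bzeta\|_{L^\infty}\le C\|\bzeta\|_{H^m}$. This yields
\begin{equation}\label{dtv}
\|\pt\bv_N\|_{(\Hs m)'}\le C\big(1+\|\bv_N\|_{H^1}\big).
\end{equation}
Next, we integrate \eqref{transportN} in time with $\zeta$ independent of $t$.
The Cauchy-Schwarz inequality and \eqref{energyN} give
\begin{equation}\label{dtchi}
\|\chi_N(t)-\chi_N(s)\|_{C^1(\Td)'}\le C|t-s|^{1/2}.
\end{equation}

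\subsection{Limit as \texorpdfstring{$N\to\infty$}{N tends to infinity}}

\subsubsection{Compactness}
All $\chi_N(t)$ lie in
$\{\chi\in BV(\Td;\{0,1\}):|\nabla\chi|(\Td)\le\cE_0\}$. This set is compact in
$L^1(\Td)$, so on it the distances of $L^1(\Td)$ and $C^1(\Td)'$ are uniformly
equivalent. By \eqref{dtchi} the Arzel\`a-Ascoli theorem applies to $\chi_N$,
and by \eqref{dtv} the Aubin-Lions theorem applies to $\bv_N$. Along a diagonal
subsequence we obtain, for all $T<\infty$ and $q<\infty$,
\begin{align}
\chi_N&\to\chi&&\text{in }C([0,T];L^q(\Td)),\label{c1}\\
\bv_N&\to\bv&&\text{in }L^2(0,T;\Ls),\text{ and weakly in }
L^2(0,T;\Hs1)\cap H^1(0,T;(\Hs m)'),\label{c2}\\
\mu^N&\to\mu&&\text{weakly* in }L^\infty_{w*}(0,\infty;\mathcal M(K)).\label{c3}
\end{align}
Since $\nu(\chi_N)$ is bounded and converges in measure, we also have
\begin{equation}\label{c4}
\nu(\chi_N)^\gamma D\bv_N\rightharpoonup\nu(\chi)^\gamma D\bv
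\quad\text{in }L^2(\Td\times(0,T)),\qquad\gamma\in\{\tfrac12,1\}.
\end{equation}
Finally, we apply Lemma \ref{lem:pairs} to $g_N=(V_N,\bh_N)$ and call the limit
$g=(V,\bH)$. As $|g_N|^2\le2|\bh_N|^2$, we get, for all $0\le s<T$,
\begin{equation}\label{lsc}
\frac12\int_s^T\!\!\int\big(V^2+|\bH|^2\big)\dd|\mu_t|\dd t
\le\liminf_{N\to\infty}\int_s^T\!\!\int|\bh_N|^2\dd|\mu^N_t|\dd t .
\end{equation}

\subsubsection{Admissibility and limit equations}
By \eqref{c1}, the limit $\chi$ takes values in $\{0,1\}$, is continuous in time
in every $L^q$ with $q<\infty$, and satisfies $|\nabla\chi(t)|(\Td)\le\cE_0$. In
particular it is weakly* continuous in $BV$. The family $\mu$ is weakly*
measurable, so its mass is measurable. By \eqref{c2} and \eqref{energyN}, the
field $\bv$ has the regularity required in Definition \ref{weaksol}, and
$\bv(0)=\lim P_N\bv_0=\bv_0$.

Integrate \eqref{transportN} over $(0,T)$. Then \eqref{c1}, \eqref{c2} and Lemma
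\ref{lem:pairs} give the transport equation \eqref{transport} for every $T>0$.

Now fix $k\ge1$, $B\in Y_k$, $\bzeta\in Z_k$ and $\theta\in C_c((0,\infty))$.
For $N\ge k$ we multiply \eqref{G2}, \eqref{G3} and the identity
\[
\int p\cdot B\dd\mu^N_t=-\int\chi_N\Div B\dd x
\]
by $\theta$ and integrate in time. The second term of \eqref{G2} tends to zero,
because \eqref{energyN} gives
\[
\big\|\tfrac1N\bh_N\big\|^2_{L^2(\Td\times(0,\infty))}\le\cE_0/N .
\]
All other terms converge by \eqref{c1}--\eqref{c4} and Lemma \ref{lem:pairs}.
Since $\theta$ is arbitrary, the limit identities hold for a.e.\ $t$. The
exceptional set can be chosen independently of $B$ and $\bzeta$, as the
trigonometric polynomials have a countable basis. The union of the $Y_k$ is
dense in $C^1(\Td;\R^d)$, and the union of the $Z_k$ is dense in $\Hs m$. We
conclude that \eqref{compat} and \eqref{NS} hold for a.e.\ $t$, together with
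\begin{equation}\label{curv}
\delta\mu_t(B)=-\int\bH\cdot B\dd|\mu_t|\qquad\forall B\in C^1(\Td;\R^d).
\end{equation}
This proves items (1)--(4) of Definition \ref{weaksol}.

\subsubsection{Energy dissipation inequality}
The functions $\cE_N$ are nonincreasing with values in $[0,\cE_0]$. By Helly's
theorem a further subsequence converges pointwise on $[0,\infty)$. By \eqref{c2}
and \eqref{c3} we also have $\cE_N\to\cE$ in the sense of distributions. Hence
$\cE_N(t)\to\cE(t)$ for a.e.\ $t>0$. The same holds at $t=0$, since
$P_N\bv_0\to\bv_0$ in $L^2$.

Let $s<T$ be two such times. We drop the term $\frac1N\|\bh_N\|_{L^2}^2$ in
\eqref{energyN} and use \eqref{c4} and \eqref{lsc} to obtain
\[
\cE(T)+\int_s^T\!\!\int\nu(\chi)|D\bv|^2\dd x\dd t
+\frac12\int_s^T\!\!\int\big(V^2+|\bH|^2\big)\dd|\mu_t|\dd t\le\cE(s).
\]
By \eqref{curv} and the inequality
$-\bH\cdot B-\frac12|B|^2\le\frac12|\bH|^2$, we have
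$\cS(s,T)\le\frac12\int_s^T\!\int|\bH|^2\dd|\mu_t|\dd t$. This gives
\eqref{DeGiorgi} and completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{proof2}

Constants now depend only on the strong solution and on
$\ell,\bar\eta,\bar\vartheta$. We abbreviate $\kappa=\Div\xi$ and
$\bz=\bv-\bu$.

We first record the regularity of $r$. For $y\in\cI(0)$, the normal
$\bn_\cI(\Psi(y,t),t)$ is the unit vector in the direction of
$(\nabla\Psi)^{-T}\bn_\cI(y,0)$. So it is $C^1$ in $(y,t)$ and has continuous
second derivatives in $y$. By the inverse function theorem, the normal
coordinates $(y,r)$ have the same regularity in $(x,t)$ on $\{|r|\le2\ell\}$.
Hence so does $\nabla r=\bn_\cI(\Psi(y,t),t)$. In particular $\pt r$ is $C^1$ in
space there, the functions $\xi$ and $\vartheta$ are $C^1$ in $(x,t)$, and
$\nabla^2\xi$ is continuous. On $\cI(t)$ we have $\xi=\bn_\cI$,
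$\kappa=-H_\cI$ and $\pt r=-V_\cI$.

\begin{lemma}[Calibration]\label{lem:cal}
There is $W\in L^\infty(0,\Tst;C^1(\Td;\R^d))$ such that, for a.e.\ $t$, the
field $B=\bu+W$ satisfies
\begin{gather}
\pt\vartheta+B\cdot\nabla\vartheta=0,\qquad
\pt\xi+(B\cdot\nabla)\xi+(\nabla B)^T\xi=0,\qquad
\xi\otimes\xi:\nabla B=0,\label{cal}\\
|p-\xi|^2+\vartheta^2+|W+\kappa p|^2\le C(1-p\cdot\xi)
\qquad\text{on }K.\label{coerc}
\end{gather}
\end{lemma}

\begin{proof}
Take $\tilde\eta\in C_c^\infty((-2,2))$ equal to one on $[-1,1]$, and set
\[
W=-\tilde\eta(r/\ell)\,(\pt r+\bu\cdot\nabla r)\nabla r .
\]
Then $\pt r+B\cdot\nabla r=0$ on $\{|r|\le\ell\}$. Hence $\pt+B\cdot\nabla$
annihilates every smooth function of $r$ whose derivative vanishes for
$|r|\ge\ell$. Three such functions are $\vartheta$,
$\psi=\int_0^r\bar\eta(\tau/\ell)\dd\tau$ and $|\xi|^2$. The first gives the
first identity in \eqref{cal}. As $\nabla\psi=\xi$, the gradient of the equation
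for $\psi$ is the second identity. Multiplying it by $\xi$ and using the
equation for $|\xi|^2$ gives the third.

For \eqref{coerc}, note that $|p-\xi|^2\le2(1-p\cdot\xi)$ and
$\min\{1,r^2\}\le C(1-|\xi|)\le C(1-p\cdot\xi)$. On $\cI(t)$ we have
$W=(V_\cI-\bu\cdot\bn_\cI)\bn_\cI=H_\cI\bn_\cI=-\kappa\xi$. Thus $\vartheta$ and
$W+\kappa\xi$ are bounded, Lipschitz in space and zero on $\cI(t)$, so both are
bounded in modulus by $C\min\{1,|r|\}$. It remains to write
$W+\kappa p=(W+\kappa\xi)+\kappa(p-\xi)$.
\end{proof}

The next estimate is the slicing argument of Fischer and Hensel \cite{FH}.

\begin{lemma}\label{lem:slice}
For a.e.\ $t$ we have
$\int|\chi-\bar\chi||\bz|\dd x\le C\Eb^{1/2}\|D\bz\|_{L^2}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound with $\|\bz\|_{H^1}$ on the right. On
$\{|r|\ge\ell\}$ we have $|\vartheta|=1$, and the Cauchy-Schwarz inequality
applies. On $\{|r|<\ell\}$ we use normal coordinates, whose Jacobian is bounded
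above and below. On a given normal segment, let $S\subset(-\ell,\ell)$ be the
set where $\chi\ne\bar\chi$. Since $|S|^2\le4\int_S|r|\dd r$, the
one-dimensional Sobolev inequality gives
\[
\int_S|\bz|\dd r\le|S|\sup_{|r|<\ell}|\bz|
\le C\Big(\int_S|\vartheta|\dd r\Big)^{1/2}
\Big(\int_{-\ell}^{\ell}\big(|\bz|^2+|\nabla\bz|^2\big)\dd r\Big)^{1/2}
\]
on almost every segment. Integrate over $\cI(t)$ and use the Cauchy-Schwarz
inequality again.
\end{proof}

We now prove \eqref{stability}. By \eqref{compat},
\[
\Er=\cE+\int\big(\tfrac12|\bu|^2-\bu\cdot\bv\big)\dd x+\int\chi\kappa\dd x .
\]
We estimate the increment $[\,\cdot\,]_0^T$ of each of the three terms, for
a.e.\ $T$.

\smallskip
\emph{The energy.} After mollification and a cutoff in time, $-W$ can be used in
\eqref{slope}. Hence \eqref{DeGiorgi} gives
\begin{equation}\label{e1}
[\cE]_0^T\le\int_0^T\Big(\delta\mu_t(W)-\|D\bv\|_{L^2}^2
+\frac12\int\big(|W|^2-V^2\big)\dd\mu_t\Big)\dd t .
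\end{equation}

\emph{The fluid term.} For smooth divergence-free $\bzeta$ we have
\[
-\delta\mu[\bar\chi](\bzeta)=\int H_\cI\,\bzeta\cdot\mathrm d\nabla\bar\chi
=\int\bar\chi\,\bzeta\cdot\nabla\kappa\dd x .
\]
With this right-hand side, the equation for $\bu$ extends to all
$\bzeta\in\Hs1$, and we test it with $\bz$. We also test \eqref{NS} with $\bu$.
This is justified by spatial mollification, which converges to $\bu$ in
$H^1(0,\Tst;\Ls)$ and boundedly in $C^1$ for a.e.\ $t$. Using
$\int(\bv\cdot\nabla)\bu\cdot\bu\dd x=0$ and
$D\bu:(D\bv+D\bz)=|D\bv|^2-|D\bz|^2$, we find
\begin{multline}\label{e2}
\Big[\int\big(\tfrac12|\bu|^2-\bu\cdot\bv\big)\dd x\Big]_0^T\\
=\int_0^T\Big(\delta\mu_t(\bu)+\int\big(|D\bv|^2-|D\bz|^2
-\bz\otimes\bz:\nabla\bu-\bar\chi\,\bz\cdot\nabla\kappa\big)\dd x\Big)\dd t .
\end{multline}

\emph{The interface term.} Test \eqref{transport} with the divergence of smooth
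approximations of $\xi$, and apply \eqref{compat} to the term containing the
time derivative. In the limit,
\[
\Big[\int\chi\kappa\dd x\Big]_0^T
=\int_0^T\Big(\int\chi\,\bv\cdot\nabla\kappa\dd x
-\int\big(p\cdot\pt\xi+V\kappa\big)\dd\mu_t\Big)\dd t .
\]
Let $F_i=\sum_j\partial_j(\xi_iB_j-B_i\xi_j)$. This field is continuous in space
and divergence free in distributions. So $\int p\cdot F\dd\mu_t=0$, by
\eqref{compat} and mollification. Expanding $F$ and using the last two
identities in \eqref{cal}, we have pointwise
\[
-p\cdot\pt\xi=p\cdot F+\kappa\,p\cdot B-(I-p\otimes p):\nabla B
+\big((1-p\cdot\xi)I-(p-\xi)\otimes(p-\xi)\big):\nabla B .
\]
The last term is at most $C(1-p\cdot\xi)$. Moreover,
$\int\kappa\,p\cdot\bu\dd\mu_t=-\int\chi\,\bu\cdot\nabla\kappa\dd x$ by
\eqref{compat}. Therefore
\begin{equation}\label{e3}
\Big[\int\chi\kappa\dd x\Big]_0^T
\le\int_0^T\Big(-\delta\mu_t(B)+\int\chi\,\bz\cdot\nabla\kappa\dd x
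+\int\kappa(p\cdot W-V)\dd\mu_t+C\Er\Big)\dd t .
\end{equation}

We add \eqref{e1}--\eqref{e3}. The first variations cancel because $B=\bu+W$,
and
\[
\tfrac12\big(|W|^2-V^2\big)+\kappa(p\cdot W-V)
=\tfrac12|W+\kappa p|^2-\tfrac12(V+\kappa)^2 .
\]
With \eqref{coerc} we arrive at
\begin{equation}\label{rel}
[\Er]_0^T\le\int_0^T\Big(-\|D\bz\|_{L^2}^2-\frac12\int(V+\kappa)^2\dd\mu_t
+C\int|\chi-\bar\chi||\bz|\dd x+C\Er\Big)\dd t .
\end{equation}

\emph{The bulk error.} By the sign of $\vartheta$, we have
$\Eb=\int(\chi-\bar\chi)\vartheta\dd x$. The Lipschitz function
$\bar\chi\vartheta=\min\{\vartheta,0\}$ is transported by $B$, and
$\Div B=\Div W$, $\Div\bz=0$. Hence
\[
\ddt\int\bar\chi\vartheta\dd x=\int\bar\chi\vartheta\Div W\dd x,
\qquad\int\bar\chi\,\bz\cdot\nabla\vartheta\dd x=0 .
\]
By density we may take $\zeta=\vartheta$ in \eqref{transport}. We insert
$\pt\vartheta+\bv\cdot\nabla\vartheta=(\bz-W)\cdot\nabla\vartheta$ and integrate
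the term with $W$ by parts, using \eqref{compat}. This gives
\[
[\Eb]_0^T=\int_0^T\Big(\int(\chi-\bar\chi)
\big(\bz\cdot\nabla\vartheta+\vartheta\Div W\big)\dd x
+\int\vartheta\,(p\cdot W-V)\dd\mu_t\Big)\dd t .
\]
Since $p\cdot W-V=p\cdot(W+\kappa p)-(V+\kappa)$, Young's inequality and
\eqref{coerc} yield
\begin{equation}\label{bulk}
[\Eb]_0^T\le\int_0^T\Big(\frac12\int(V+\kappa)^2\dd\mu_t
+C\int|\chi-\bar\chi||\bz|\dd x+C\Er+C\Eb\Big)\dd t .
\end{equation}

\emph{Conclusion.} Add \eqref{rel} and \eqref{bulk}. By Lemma \ref{lem:slice}
and Young's inequality, the terms containing $|\chi-\bar\chi||\bz|$ are together
at most $\|D\bz\|_{L^2}^2+C\Eb$. Thus
\[
[\Er+\Eb]_0^T\le C\int_0^T(\Er+\Eb)\dd t\qquad\text{for a.e. }T,
\]
and Gronwall's lemma proves \eqref{stability}.

If the initial data agree, both functionals vanish at $t=0$, hence for a.e.\
$t$. Then $\bv=\bu$, $\chi=\bar\chi$, and $\mu_t$ is concentrated on
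$\{p\cdot\xi=1\}=\{(x,\bn_\cI(x,t)):x\in\cI(t)\}$. Now \eqref{compat} reads
$\bn_\cI|\mu_t|=\nabla\bar\chi(t)$, and so $\mu_t=\mu[\bar\chi(t)]$.\qed

\begin{thebibliography}{99}

\bibitem{Abels} H.~Abels,
\emph{On generalized solutions of two-phase flows for viscous incompressible
fluids}, Interfaces Free Bound. 9 (2007), 31--65.

\bibitem{AFM} H.~Abels, J.~Fischer and M.~Moser,
\emph{Approximation of classical two-phase flows of viscous incompressible
fluids by a Navier-Stokes/Allen-Cahn system}, Arch. Ration. Mech. Anal. 248
(2024); arXiv:2311.02997.

\bibitem{AbelsMoser} H.~Abels and M.~Moser,
\emph{Well-posedness of a Navier-Stokes/mean curvature flow system},
Contemp. Math. 710, Amer. Math. Soc., 2018.

\bibitem{Brakke} K.~A.~Brakke,
\emph{The motion of a surface by its mean curvature},
Mathematical Notes 20, Princeton University Press, 1978.

\bibitem{BLMS} B.~Buet, G.~P.~Leonardi, S.~Masnou and A.~Sagueni,
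\emph{Approximate mean curvature flows of a general varifold, and their limit
spacetime Brakke flow}, preprint, 2025. See also A.~Sagueni, PhD thesis,
Universit\'e Claude Bernard Lyon 1, 2024, HAL tel-05068588.

\bibitem{Dziuk} G.~Dziuk,
\emph{An algorithm for evolutionary surfaces}, Numer. Math. 58 (1991), 603--611.

\bibitem{FH} J.~Fischer and S.~Hensel,
\emph{Weak-strong uniqueness for the Navier-Stokes equation for two fluids with
surface tension}, Arch. Ration. Mech. Anal. 236 (2020), 967--1087.

\bibitem{HL} S.~Hensel and T.~Laux,
\emph{A new varifold solution concept for mean curvature flow: convergence of
the Allen-Cahn equation and weak-strong uniqueness},
J. Differential Geom. 130 (2025), 209--268.

\bibitem{HenselLiu} S.~Hensel and Y.~Liu,
\emph{The sharp interface limit of a Navier-Stokes/Allen-Cahn system with
constant mobility: convergence rates by a relative energy approach},
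SIAM J. Math. Anal. 55 (2023), 4751--4787.

\bibitem{Hutchinson} J.~E.~Hutchinson,
\emph{Second fundamental form for varifolds and the existence of surfaces
minimising curvature}, Indiana Univ. Math. J. 35 (1986), 45--71.

\bibitem{LP} T.~Laux and A.~Poiatti,
\emph{De Giorgi varifold solutions to Mean Curvature Flow: a minimizing
movements approach}, arXiv:2607.03930.

\bibitem{LST} C.~Liu, N.~Sato and Y.~Tonegawa,
\emph{Two-phase flow problem coupled with mean curvature flow},
Interfaces Free Bound. 14 (2012), 185--203.

\bibitem{LiuTone} Y.~Liu and Y.~Tonegawa,
\emph{The sharp interface limit of the two-dimensional Navier-Stokes/Allen-Cahn
system as a Brakke flow}, arXiv:2611.04631.

\bibitem{Plotnikov} P.~I.~Plotnikov,
\emph{Generalized solutions to a free boundary problem of motion of a
non-Newtonian fluid}, Siberian Math. J. 34 (1993), 704--716.

\bibitem{P} A.~Poiatti,
\emph{Global weak varifold solutions to Navier-Stokes/Mean Curvature Flow
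system}, arXiv preprint, October 2026.

\bibitem{Simon} J.~Simon,
\emph{Compact sets in the space $L^p(0,T;B)$},
Ann. Mat. Pura Appl. 146 (1987), 65--96.

\end{thebibliography}

\end{document}
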